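# Suszko's problem: maximal arguments and truth-functionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suszko's problem asks how few truth values suffice to characterize a consequence relation. Chemla and Egré solved its truth-functional version for monotonic, compact logics whose connectives are *regular*. Four values suffice, three if the logic is reflexive or transitive, and two if it is both. For *non-permeable* logics these numbers are exact among mixed semantics. We give a short, self-contained proof of this theorem, in which the worlds of the semantics are the maximal invalid arguments. At such an argument the rules for the connectives become truth tables, and each of four structural properties excludes one of four values. The proof uses no auxiliary semantics, no reduction and no induction. It also settles the permeable case: the rank is the number of those four properties that fail.

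## 1. Suszko's problem and truth-functionality

The question studied here goes back to Roman Suszko: how many truth values does it take to tell the valid arguments of a logic from the invalid ones? Suszko (1977) showed that two are enough when consequence is monotonic, reflexive and transitive (see also Scott 1974). Malinowski (1990) and Frankowski (2004) studied relations that give up reflexivity and transitivity, respectively, and call for a third value. Their semantics are *mixed*: premises and conclusions are judged against different sets of designated values. Blasio, Marcos and Wansing (2017) and French and Ripley (2019) showed that monotonicity alone keeps the number down to four, with Humberstone (1988) as a precursor.

These small semantics are generally not truth-functional. Chemla and Egré (2019) found conditions under which they can be. The logic should be compact, and its connectives should be regular, meaning that they obey invertible rules in the style of Gentzen. Their main result (Theorems 4.16 and 4.17) is that the bounds two, three and four then hold for truth-functional semantics, and are exact for mixed semantics when the logic is non-permeable. The four-valued case is stated again in Chemla and Egré (2021, Theorem 3.21).

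Their proof, the only one we know of, has four stages. Representation theorems supply a semantics whose truth values are formulae. That semantics is reduced to four values on atoms and recomputed on compound formulae. An induction shows that the consequence relation survives. Finally, superfluous values are removed, which in the transitive case means discarding worlds.

The present proof departs from theirs in three respects. First, it has a single construction: we take the maximal invalid arguments as worlds, and read the value of a formula off its position in the argument. Nothing is recomputed or discarded. Second, finite and infinite arguments are treated together, and compactness serves only for one application of Zorn's lemma. Third, the upper and lower bounds come from the same correspondence between structural properties and truth values, so that permeable logics are covered as well.

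The tools are not new. Arguments are read as four-valued valuations by French and Ripley (2019) and in Appendix A of Chemla and Egré (2019). Maximal extensions are Lindenbaum's device, familiar in the multiple-conclusion setting from Scott (1974) and Shoesmith and Smiley (1978). Drawing a valuation from an unprovable sequent in the absence of cut goes back to Schütte (1960). Lahav and Avron (2013) use maximal unprovable sequents for calculi with restricted cut and identity. For canonical calculi, Avron, Ciabattoni and Zamansky (2009) link invertible rules to deterministic truth tables. Our contribution is to show that maximality by itself yields the rank theorem, for consequence relations that need be neither substitution-invariant nor generated by a calculus.

Section 2 fixes the definitions. Section 3 matches structural properties with truth values and derives the lower bound. Section 4 builds the semantics and completes the proof. Two appendices, on which the proof does not depend, recover the other rank and reduction results of Chemla and Egré's that lead up to it, and examine the role of compactness.

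## 2. Framework

The notions in this section are those of Chemla and Egré (2019), in lighter notation.

### 2.1 Syntactic notions

Let $\mathcal L$ be the set of formulae generated from a non-empty set of atoms by a set of finitary connectives, constants included. An *argument* is a pair $(\Gamma,\Delta)$ of subsets of $\mathcal L$, its premises and its conclusions. We write $(\Gamma,\Delta)\sqsubseteq(\Gamma',\Delta')$ when $\Gamma\subseteq\Gamma'$ and $\Delta\subseteq\Delta'$, and call the second argument an *extension* of the first. A *logic* on $\mathcal L$ is a set $\vdash$ of arguments, called *valid*. It is *universal* if all arguments are valid.

**Definition 2.1 (Structural properties).** A logic is:

- *monotonic* if every extension of a valid argument is valid;
- *compact* if every valid argument extends a finite valid argument;
- *reflexive* if $F\vdash F$ for every formula $F$;
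- *transitive* if every invalid argument has an invalid extension $(\Gamma,\Delta)$ with $\Gamma\cup\Delta=\mathcal L$;
- *left-to-right permeable* if $\Gamma,\Sigma\vdash\Delta$ always implies $\Gamma\vdash\Sigma,\Delta$;
- *right-to-left permeable* if $\Gamma\vdash\Sigma,\Delta$ always implies $\Gamma,\Sigma\vdash\Delta$.

It is *non-permeable* if it has neither of the last two properties.

For a tuple $\vec F=(F_1,\dots,F_n)$ and $B\subseteq\{1,\dots,n\}$, write $F_B=\{F_i:i\in B\}$.

**Definition 2.2 (Regularity).** An $n$-ary connective $C$ is *regular* if there are sets $\mathcal B^p,\mathcal B^c$ of pairs of subsets of $\{1,\dots,n\}$ such that, for all $\Gamma,\Delta,\vec F$:

$$
\begin{aligned}
\Gamma,C(\vec F)\vdash\Delta &\quad\text{iff}\quad \Gamma,F_{B_p}\vdash F_{B_c},\Delta\ \text{ for all }(B_p,B_c)\in\mathcal B^p,\\
\Gamma\vdash C(\vec F),\Delta &\quad\text{iff}\quad \Gamma,F_{B_p}\vdash F_{B_c},\Delta\ \text{ for all }(B_p,B_c)\in\mathcal B^c.
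\end{aligned}
$$

A logic is *regular* when each of its connectives is.

### 2.2 Semantic notions

**Definition 2.3 (Mixed semantics).** A *mixed semantics* consists of a set $\mathcal V$ of truth values, two subsets $\mathcal D_p,\mathcal D_c\subseteq\mathcal V$, and a set of worlds. Each world $w$ gives each formula $F$ a value $w(F)\in\mathcal V$. A world $w$ *refutes* $(\Gamma,\Delta)$ if $w(\Gamma)\subseteq\mathcal D_p$ and $w(\Delta)\cap\mathcal D_c=\emptyset$.

An *intersective mixed semantics* has a family of pairs $(\mathcal D_p^\lambda,\mathcal D_c^\lambda)$ in place of one pair. A world then refutes an argument if it does so for some $\lambda$.

**Definition 2.4 (Adequacy).** A semantics is *sound and complete* if the invalid arguments are exactly those refuted by some world. It is *truth-adequate* if, in addition, each $n$-ary connective $C$ has a truth-function $f:\mathcal V^n\to\mathcal V$ such that $w(C(\vec F))=f(w(F_1),\dots,w(F_n))$ for all $w$ and $\vec F$.

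Chemla and Egré interpret $F$ by the proposition $w\mapsto w(F)$ and let truth-functions act on propositions pointwise, which amounts to the same thing. As in their paper, the worlds need not realize every assignment of values to atoms.

**Definition 2.5 (Ranks).** The *mixed truth-functional rank* of a logic is the least number of values in a truth-adequate mixed semantics for it. The *truth-functional rank* is defined likewise with intersective mixed semantics, and so is never larger.

## 3. Correspondence between structural properties and truth values

In this section we attach one truth value to each of four structural properties (Table 1). We then show that a logic lacking the property cannot do without the value.

| Value | Position in $(\Gamma,\Delta)$ | Omitted when | Structural property |
|---|---|---|---|
| $\#_p$ | on both sides | $\Gamma\cap\Delta=\emptyset$ | reflexivity |
| $\#_c$ | on neither side | $\Gamma\cup\Delta=\mathcal L$ | transitivity |
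| $0$ | in $\Delta$ only | $\Delta\subseteq\Gamma$ | left-to-right permeability |
| $1$ | in $\Gamma$ only | $\Gamma\subseteq\Delta$ | right-to-left permeability |

*Table 1. The four positions of a formula in an argument, and the properties that make them avoidable.*

### 3.1 Arguments = four-valued valuations

Let $\mathbf 4=\{1,\#_p,\#_c,0\}$. Given an argument $a=(\Gamma,\Delta)$, let $a(F)\in\mathbf 4$ be the position of $F$ in $a$, as listed in Table 1. Thus $a(F)\in\{1,\#_p\}$ iff $F\in\Gamma$, and $a(F)\notin\{1,\#_c\}$ iff $F\in\Delta$. We may therefore use $a$ as a world, with $\mathcal D_p=\{1,\#_p\}$ and $\mathcal D_c=\{1,\#_c\}$. For every argument $b$,

$$a\text{ refutes }b\quad\text{iff}\quad b\sqsubseteq a. \tag{1}$$

Conversely, a world $w$ of any mixed semantics determines an argument, its *trace*:

$$\hat w=\big(\{F:w(F)\in\mathcal D_p\},\ \{F:w(F)\notin\mathcal D_c\}\big).$$

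Then $w$ refutes $b$ iff $b\sqsubseteq\hat w$. Say that a truth value has *type* $1$, $\#_p$, $\#_c$ or $0$ according as it lies in both designated sets, in $\mathcal D_p$ only, in $\mathcal D_c$ only, or in neither. The position $\hat w(F)$ is then the type of $w(F)$.

### 3.2 Structural properties = avoidable values

**Definition 3.1 (Avoidable values).** An argument *omits* $x\in\mathbf 4$ if it gives no formula the value $x$. The value $x$ is *avoidable* in a logic if every invalid argument has an invalid extension omitting $x$. We write $N$ for the set of values that are not avoidable.

**Theorem 3.2.** In a monotonic logic, a value is avoidable iff the logic has the corresponding property in Table 1.

*Proof.* For $\#_c$, this is the definition of transitivity.

For $\#_p$: in a reflexive logic every invalid argument already omits $\#_p$, by monotonicity. Conversely, if $F\nvdash F$, no extension of the invalid argument $(\{F\},\{F\})$ omits $\#_p$.

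For $0$: in a left-to-right permeable logic, $\Gamma\nvdash\Delta$ implies $\Gamma,\Delta\nvdash\Delta$, and this extension omits $0$. Conversely, suppose that $0$ is avoidable and $\Gamma\nvdash\Sigma,\Delta$. An invalid extension omitting $0$ has all of $\Sigma$ among its premises, so $\Gamma,\Sigma\nvdash\Delta$ by monotonicity.

For $1$, exchange premises and conclusions in the preceding case. ∎

**Theorem 3.3 (Lower bound).** Every sound and complete mixed semantics has at least $|N|$ values.

*Proof.* Suppose that no value has type $x$. Any invalid argument $b$ is refuted by some world $w$. The trace $\hat w$ extends $b$, omits $x$, and is invalid because $w$ refutes it. So $x$ is avoidable. Hence every member of $N$ is the type of some value. ∎

## 4. Ranks and maximal arguments

We now meet the lower bound with a truth-functional semantics.

### 4.1 Maximal arguments

**Definition 4.1.** An argument is *maximal* if it is invalid and all its proper extensions are valid.

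**Theorem 4.2.**

(a) A maximal argument takes all its values in $N$.

(b) For each regular $n$-ary connective $C$ there is a function $f_C:\mathbf 4^n\to\mathbf 4$ such that $m(C(\vec F))=f_C(m(F_1),\dots,m(F_n))$ for every maximal $m$ and all $\vec F$.

*Proof.* (a) If $x$ is avoidable, a maximal $m$ has an invalid extension omitting $x$. That extension can only be $m$.

(b) Let $m=(\Gamma,\Delta)$ be maximal. By definition, for all sets $\Sigma$ and $\Pi$,

$$\Gamma,\Sigma\nvdash\Pi,\Delta\quad\text{iff}\quad \Sigma\subseteq\Gamma\text{ and }\Pi\subseteq\Delta. \tag{2}$$

Negate both sides of each rule in Definition 2.2, and apply (2) to both sides:

$$
\begin{aligned}
C(\vec F)\in\Gamma &\quad\text{iff}\quad F_{B_p}\subseteq\Gamma\text{ and }F_{B_c}\subseteq\Delta\ \text{ for some }(B_p,B_c)\in\mathcal B^p,\\
C(\vec F)\in\Delta &\quad\text{iff}\quad F_{B_p}\subseteq\Gamma\text{ and }F_{B_c}\subseteq\Delta\ \text{ for some }(B_p,B_c)\in\mathcal B^c.
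\end{aligned}
\tag{3}
$$

This is a truth table, for it gives the position of $C(\vec F)$ in terms of the positions of the $F_i$. Explicitly, given $x_1,\dots,x_n\in\mathbf 4$, evaluate the right-hand sides by reading "$F_i\in\Gamma$" as $x_i\in\{1,\#_p\}$ and "$F_i\in\Delta$" as $x_i\notin\{1,\#_c\}$. Let $f_C(x_1,\dots,x_n)$ be the position that the two answers prescribe. This function does not depend on $m$. ∎

For Gentzen's conjunction, for instance, (3) says that $F\wedge G$ is a premise of $m$ iff both conjuncts are, and a conclusion of $m$ iff at least one conjunct is.

### 4.2 The truth-functional rank

**Theorem 4.3 (Rank theorem).** A monotonic, compact, regular logic that is not universal has mixed truth-functional rank $|N|$. This is the number of properties that it lacks among reflexivity, transitivity and the two permeabilities.

*Proof.* Theorem 3.2 gives the second sentence, and Theorem 3.3 shows that the rank is at least $|N|$. For the upper bound, take the maximal arguments as worlds, with

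$$\mathcal V=N,\qquad \mathcal D_p=N\cap\{1,\#_p\},\qquad \mathcal D_c=N\cap\{1,\#_c\}.$$

Theorem 4.2(a) ensures that these worlds take their values in $\mathcal V$.

The componentwise union of a non-empty chain of invalid arguments is invalid. Otherwise it would extend a finite valid argument, and so would some member of the chain, against monotonicity. By Zorn's lemma, every invalid argument thus has a maximal extension. By monotonicity, no valid argument has one. In view of (1), the semantics is sound and complete.

Since the logic is not universal, there is a world, so $N\neq\emptyset$. Interpret $C$ by the restriction of $f_C$ to $N^n$, replacing any output outside $N$ by a fixed member of $N$. By Theorem 4.2, no altered entry is ever used in a world, and the semantics is truth-adequate. ∎

Theorems 4.16 and 4.17 of Chemla and Egré (2019) follow by counting.

**Corollary 4.4 (Maximum rank).** For a monotonic, compact, regular logic, both truth-functional ranks are:

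- at most 4;
- at most 3 if the logic is reflexive or transitive;
- at most 2 if it is reflexive and transitive.

*Proof.* The universal logic has a truth-adequate mixed semantics with one value and no worlds. Theorem 4.3 covers all other cases. ∎

**Corollary 4.5 (Exact rank).** For a non-permeable, monotonic, compact, regular logic, the mixed truth-functional rank is:

- 2 iff the logic is both reflexive and transitive;
- 3 iff it has exactly one of these properties;
- 4 iff it has neither.

*Proof.* Such a logic is not universal and lacks both permeabilities. Apply Theorem 4.3. ∎

## 5. Conclusions

A formula can occupy four positions in an argument, and these positions serve as truth values. Each hypothesis of the rank theorem then has a distinct role. Monotonicity makes the invalid arguments closed downwards. Compactness puts a maximal one above each of them. Regularity, read at a maximal argument, is truth-functionality. Each of the four remaining properties keeps one position empty at every maximal argument, and each failure forces a value of that type into every sound and complete mixed semantics.

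Like the original theorem, the lower bound concerns mixed semantics only. We leave aside the exact ranks for intersective semantics, where one value may have different types under different pairs of designated sets.

## Appendix A: The Suszko rank and the Scott-Suszko reduction

The *mixed Suszko rank* of a logic is the least number of values in a sound and complete mixed semantics for it, truth-functional or not. The next result yields Corollaries 4.5 and 4.7 of Chemla and Egré (2019) by the same counting as above.

**Theorem A.1.** A monotonic logic that is not universal has mixed Suszko rank $|N|$.

*Proof.* Theorem 3.3 gives the lower bound. For the upper bound, take as worlds the invalid arguments with all their values in $N$. By (1) and monotonicity, it suffices to extend any invalid argument to one of these. We do so in three steps, writing $(\Gamma,\Delta)$ for the current argument.

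1. If $\#_c$ is avoidable, pass to an invalid extension omitting it.
2. If $0$ is avoidable, pass to $(\Gamma\cup\Delta,\Delta)$.
3. If $1$ is avoidable, pass to $(\Gamma,\Gamma\cup\Delta)$.

By the proof of Theorem 3.2, the last two steps preserve invalidity. They turn $0$ and $1$, respectively, into $\#_p$, and change nothing else. Finally, if $\#_p$ is avoidable, every invalid argument omits it. ∎

Although our proof bypasses the reduction of Chemla and Egré, it also justifies it (their Theorem 4.15). Every function $\mathcal L\to\mathbf 4$ comes from a unique argument. Given an argument $a$, let $a^*$ agree with $a$ on atoms and be computed by the functions $f_C$ elsewhere. An intersective mixed semantics has one trace $t$ for each world and each index $\lambda$. Its *truth-functional Scott-Suszko reduction* is the four-valued semantics whose worlds are the $t^*$.

**Theorem A.2.** For a compact, regular logic, the truth-functional Scott-Suszko reduction of a sound and complete intersective mixed semantics is truth-adequate.

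*Proof.* An argument is invalid iff some trace extends it. So the logic is monotonic and the traces are invalid. As in Theorem 4.3, every invalid argument has a maximal extension.

A maximal $m$ is extended by a trace, hence is a trace, and $m^*=m$ by Theorem 4.2(b). So $m$ is a world of the reduction, and every invalid argument is refuted.

Conversely, let $t$ be a trace and $m$ a maximal extension of it. Both $t^*$ and $m$ satisfy (3), whose right-hand sides are preserved under extension. Induction on formulae therefore gives $t^*\sqsubseteq m$. Hence $t^*$ refutes only invalid arguments. Truth-functionality holds by construction. ∎

The second paragraph supplies a step left implicit in the original proof: an infinite invalid argument must be refuted by a single world, and not merely have each of its finite parts refuted.

## Appendix B: The role of compactness

**Fact B.1.** For reflexive and transitive logics, the results of Section 4 hold without compactness.

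*Proof.* Compactness served only to find maximal extensions. Transitivity provides an invalid extension $(\Gamma,\Delta)$ with $\Gamma\cup\Delta=\mathcal L$. Any proper extension of it has a formula on both sides, and is valid by reflexivity and monotonicity. ∎

**Fact B.2.** Some monotonic, regular, reflexive logic has no finite truth-functional rank. The same is true with transitivity in place of reflexivity.

*Proof.* Take one atom $p$ and one unary connective $\circ$. Let $\Gamma\vdash_1\Delta$ iff $\Gamma$ is infinite or both sides are non-empty. Let $\Gamma\vdash_2\Delta$ iff $\Gamma\cap\Delta$ is infinite. Both logics are monotonic. Both are regular, since adding $\circ F$ to a side has the same effect as adding $F$. The first is reflexive. The second is transitive, since adding $\mathcal L\setminus\Delta$ to the premises preserves invalidity.

Suppose one of them has a truth-adequate semantics with $k$ values, $k$ finite, and let $\Phi=\{p,\circ p,\dots,\circ^{k-1}p\}$. The orbit of a point under a function on a $k$-element set is exhausted by its first $k$ terms. So $w(\Phi)=w(\mathcal L)$ in every world, and replacing $\Phi$ by $\mathcal L$ cannot affect validity. Yet $\Phi\nvdash_1\emptyset$ while $\mathcal L\vdash_1\emptyset$, and $\Phi\nvdash_2\Phi$ while $\mathcal L\vdash_2\mathcal L$. ∎
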